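\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title[Convergence of spectral truncations via convolution]{A short proof of the convergence of spectral truncations for compact metric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\A{\mathcal A}
\def\F{\mathcal F}
\def\M{\mathcal M}
\def\R{\mathbb R}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gaudillot-Estrada and van Suijlekom that the state spaces of the Peter--Weyl truncations of a compact metric group $G$ converge, in Gromov--Hausdorff distance, to the state space of $C(G)$. The truncated states form a two-sided ideal for the convolution of probability measures. This lets us embed the truncated and the full state space isometrically in their Cartesian product, one as a diagonal and the other as the graph of a convolution. The theorem then follows from the definition of the distance.
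\end{abstract}

\maketitle

\section{Introduction}

A compact group $G$ with a bi-invariant metric has natural finite-dimensional models, obtained by compressing the functions on $G$ to finitely many Peter--Weyl summands of $L^2(G)$. Translations induce a metric on the state space of each model, which places them in Rieffel's theory of quantum metric spaces \cite{Rie98,Rie04}. Gaudillot-Estrada and van Suijlekom proved that these state spaces converge to the space of probability measures on $G$ \cite[Theorem 16]{GEvS}. The purpose of this note is to prove their theorem, in the same generality and with the same quantitative bound, by a more elementary argument.

The proof in \cite{GEvS} constructs a morphism in the direction opposite to the compression and estimates both compositions in operator norm. It then applies a convergence criterion for approximate order isomorphisms, which in \cite{Sui21} is derived from the description of the Gromov--Hausdorff distance by distortions of correspondences. Finally, it obtains a state concentrated near the identity from a weak$^*$ density theorem for convex sets of states. Leimbach \cite{Lei} extended this scheme to coamenable compact quantum groups, and the recent papers \cite{PW26,CGH26} also work with pairs of approximately inverse morphisms. Those three papers treat more general objects and stronger distances, which we do not consider.

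Our argument takes place among probability measures and has one key step: convolution with a truncated state, on either side, is a $1$-Lipschitz map from the full state space to the truncated one. One side provides an isometric embedding into the product of the two spaces. The other side shows that the diagonal is close to the image of this embedding. No convergence criterion, distortion estimate, operator-valued integral or density theorem for states is needed. That the truncated seminorms are Lip-norms comes out as a by-product.

Several ingredients are due to others. The idea of smoothing with a truncated state concentrated near the identity is that of \cite{GEvS}, and has its origin in the Berezin symbols of \cite{Rie04b}. Our set $S_\Lambda$ is the set of liftable measures of \cite{GEvS}, and our map $\mu\mapsto\omega*\mu$ is the transpose of the reverse morphism used there. The convolution action on states is recorded in \cite{Lei}. The graphs of the two maps between state spaces already appear in \cite{Sui21}, where they make up a correspondence. Here we use them as isometric copies of the two spaces, an elementary device which may well be folklore.

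\section{Preliminaries}

\subsection{State spaces and Lip-norms}
We only need concrete order-unit spaces, that is, real vector spaces $A$ of bounded self-adjoint operators on a non-zero Hilbert space, with $1\in A$. A \emph{state} is a positive linear functional $\sigma$ on $A$ with $\sigma(1)=1$. It satisfies $|\sigma(a)|\le\|a\|$. The set $S(A)$ of states is weak$^*$ compact.

\begin{definition}
For a seminorm $L$ on $A$ and $\sigma,\sigma'\in S(A)$, put
$$
d_L(\sigma,\sigma')=\sup\{|\sigma(a)-\sigma'(a)| : a\in A,\ L(a)\le 1\},
$$
and write $S(A,L)=(S(A),d_L)$. One calls $L$ a \emph{Lip-norm} if its kernel is $\R1$ and $d_L$ metrizes the weak$^*$ topology.
\end{definition}

\begin{example}\label{ex:classical}
Let $\A$ be the space of real Lipschitz functions on a compact metric space $X$, and let $L(f)$ be the Lipschitz constant of $f$. Since $\A$ is dense in $C(X,\R)$, its states are the Borel probability measures on $X$. The metric $d_L$ is the Kantorovich metric, which makes them a compact metric space \cite[Chapter 6]{Vil09}.
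\end{example}

\subsection{Gromov--Hausdorff distance}
We use nothing about this distance except its definition \cite[Section 7.3]{BBI01}.

\begin{definition}\label{def:GH}
For metric spaces $X$ and $Y$, the distance $d_{GH}(X,Y)$ is the infimum of all $r$ with the following property: $X$ and $Y$ embed isometrically in one metric space so that every point of either image is within distance $r$ of the other image.
\end{definition}

\section{Peter--Weyl truncations of a compact metric group}

Let $G$ be a compact group with identity $e$, whose topology is given by a metric $d$ that is invariant under left and right translations. Note that
$$
d(x^{-1},y^{-1})=d(e,xy^{-1})=d(x,y),\qquad (\forall x,y\in G).
$$
Let $(\A,L)$ be as in Example \ref{ex:classical} for $X=G$, and abbreviate $S(\A,L)$ to $(\M,W)$. The convolution of $\mu,\nu\in\M$ is given by
$$
(\mu*\nu)(f)=\iint f(xy)\,d\mu(x)\,d\nu(y),
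$$
where, by Fubini's theorem, we may integrate in either order. Its unit is the Dirac mass $\delta_e$.

We let $\A$ act by multiplication on $L^2(G)$, formed with Haar measure $dx$. Conjugation by the left and right regular representations gives actions $\lambda$ and $\rho$ of $G$ on operators. For $f\in\A$ they read
$$
\lambda_g(f)(x)=f(g^{-1}x),\qquad \rho_g(f)(x)=f(xg).
$$

Let $\F$ be the set of non-empty finite subsets of the unitary dual $\widehat G$, directed by inclusion. For $\Lambda\in\F$, let $P_\Lambda$ be the orthogonal projection onto the span of the matrix coefficients of the representations in $\Lambda$. These projections have finite rank and commute with both regular representations. By the Peter--Weyl theorem \cite[Theorem 1.12]{Kna86}, they converge strongly to $1$ along $\F$.

\begin{definition}
The \emph{truncation} $\A_\Lambda$ is the image of $\A$ under $\tau_\Lambda(f)=P_\Lambda fP_\Lambda$, regarded as a space of operators on $P_\Lambda L^2(G)$. It carries the seminorm
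$$
L_\Lambda(T)=\sup_{x\ne y}\frac{\max\{\|\lambda_x(T)-\lambda_y(T)\|,\ \|\rho_x(T)-\rho_y(T)\|\}}{d(x,y)} .
$$
\end{definition}

The map $\tau_\Lambda$ is positive, unital and contractive, and it commutes with $\lambda$ and $\rho$. By invariance of $d$, both $\|\lambda_x(f)-\lambda_y(f)\|$ and $\|\rho_x(f)-\rho_y(f)\|$ are at most $L(f)d(x,y)$. Hence $L_\Lambda(\tau_\Lambda(f))\le L(f)$.

\subsection{Truncated states as measures}
As $\tau_\Lambda$ is onto, a state $\sigma$ on $\A_\Lambda$ is determined by the probability measure $\sigma\circ\tau_\Lambda$. We denote both by the same letter, so that $\sigma(\tau_\Lambda(f))=\int f\,d\sigma$. In this way $S(\A_\Lambda,L_\Lambda)$ becomes a subset $S_\Lambda\subseteq\M$ with its own distance function $d_\Lambda=d_{L_\Lambda}$. The inequality $L_\Lambda\circ\tau_\Lambda\le L$ gives
\begin{equation}\label{eq:inclusion}
W(\sigma,\sigma')\le d_\Lambda(\sigma,\sigma'),\qquad(\forall\sigma,\sigma'\in S_\Lambda).
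\end{equation}
For example, a unit vector $\psi\in P_\Lambda L^2(G)$ defines the state $T\mapsto\langle\psi,T\psi\rangle$, which is the measure $|\psi(x)|^2dx$.

\section{Convergence of the truncated state spaces}

We first show that $S_\Lambda$ is a two-sided ideal in $\M$, with control on the distances. We then embed the two state spaces in their product, and finally let $\Lambda$ grow.

\begin{proposition}\label{prop:ideal}
For every $\sigma\in S_\Lambda$, the formulas $\mu\mapsto\sigma*\mu$ and $\mu\mapsto\mu*\sigma$ define $1$-Lipschitz maps from $(\M,W)$ to $(S_\Lambda,d_\Lambda)$.
\end{proposition}

\begin{proof}
For $T\in\A_\Lambda$ put $h_T(y)=\sigma(\rho_y(T))$. If $T=\tau_\Lambda(f)$, then $h_T(y)=\int f(xy)\,d\sigma(x)$, and so
$$
(\sigma*\mu)(f)=\mu(h_T).
$$
The right-hand side is a positive unital linear functional of $T$, so $\sigma*\mu\in S_\Lambda$. If $L_\Lambda(T)\le1$, then $h_T$ is $1$-Lipschitz because $\sigma$ is contractive, and therefore $|\mu(h_T)-\mu'(h_T)|\le W(\mu,\mu')$ for all $\mu,\mu'\in\M$. Taking the supremum over such $T$ gives $d_\Lambda(\sigma*\mu,\sigma*\mu')\le W(\mu,\mu')$.

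For $\mu*\sigma$ the same argument applies with $h_T(x)=\sigma(\lambda_{x^{-1}}(T))=\int f(xy)\,d\sigma(y)$, since inversion is an isometry of $G$.
\end{proof}

\begin{proposition}\label{prop:graphs}
The distance $d_\Lambda$ is finite, and for every $\omega\in S_\Lambda$ we have
$$
d_{GH}\big((S_\Lambda,d_\Lambda),(\M,W)\big)\le\epsilon:=\int_G d(e,x)\,d\omega(x).
$$
\end{proposition}

\begin{proof}
If $L(f)\le1$, then $|f(y)-f(xy)|\le d(e,x)$. Integration yields
\begin{equation}\label{eq:full}
W(\mu,\omega*\mu)\le\epsilon,\qquad(\forall\mu\in\M).
\end{equation}
Proposition \ref{prop:ideal} and the case $\mu=\delta_e$ of \eqref{eq:full} now give
\begin{equation}\label{eq:truncated}
d_\Lambda(\sigma,\omega*\sigma)=d_\Lambda(\delta_e*\sigma,\omega*\sigma)\le W(\delta_e,\omega)\le\epsilon,\qquad(\forall\sigma\in S_\Lambda).
\end{equation}
In particular $d_\Lambda(\sigma,\sigma')\le 2\epsilon+d_\Lambda(\omega*\sigma,\omega*\sigma')\le2\epsilon+W(\sigma,\sigma')$ is finite.

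Give $S_\Lambda\times\M$ the metric $\max(d_\Lambda,W)$, and map the two spaces into it by
$$
i(\sigma)=(\sigma,\sigma),\qquad j(\mu)=(\omega*\mu,\mu).
$$
The map $i$ is isometric by \eqref{eq:inclusion}, and $j$ is isometric by Proposition \ref{prop:ideal}. The point $i(\sigma)$ is within $\epsilon$ of $j(\sigma)$ by \eqref{eq:truncated}, and $j(\mu)$ is within $\epsilon$ of $i(\omega*\mu)$ by \eqref{eq:full}. The bound follows from Definition \ref{def:GH}.
\end{proof}

\begin{remark}\label{rem:lip}
Finiteness of $d_\Lambda$ also shows that $L_\Lambda$ is a Lip-norm. Indeed, if $L_\Lambda(T)=0$, it forces all states to agree on $T$, so $T$ is scalar. Moreover, $d_\Lambda$ comes from the norm $m\mapsto\sup\{|m(T)|:L_\Lambda(T)\le1\}$ on the finite-dimensional space spanned by the differences of states. It therefore induces the weak$^*$ topology, and $(S_\Lambda,d_\Lambda)$ is compact.
\end{remark}

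We arrive at the main theorem of \cite{GEvS}.

\begin{theorem}\label{thm:main}
For every compact group $G$ with a bi-invariant metric, the compact metric spaces $S(\A_\Lambda,L_\Lambda)$ converge to $S(\A,L)$ in Gromov--Hausdorff distance as $\Lambda$ runs through $\F$.
\end{theorem}

\begin{proof}
Let $r>0$. The ball of radius $r$ about $e$ has positive Haar measure, so it supports a unit vector $\chi\in L^2(G)$. Since $P_\Lambda\chi\to\chi$, the unit vectors $\psi_\Lambda=P_\Lambda\chi/\|P_\Lambda\chi\|$ are defined for all large $\Lambda$ and converge to $\chi$ in $L^2(G)$. Proposition \ref{prop:graphs} with $\omega=|\psi_\Lambda|^2dx$ gives
\begin{align*}
\limsup_{\Lambda\in\F}\,d_{GH}\big(S(\A_\Lambda,L_\Lambda),S(\A,L)\big)
&\le\lim_{\Lambda\in\F}\int_G d(e,x)\,|\psi_\Lambda(x)|^2dx\\
&=\int_G d(e,x)\,|\chi(x)|^2dx\le r.
\end{align*}
As $r$ was arbitrary, the theorem follows.
\end{proof}

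\end{document}
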